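\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\cT{\mathcal{T}}
\def\cR{\mathcal{R}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\renewcommand{\phi}{\varphi}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\BCap}{\mathrm{BCap}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{\bf A short proof of intersection-equivalence for\\ branching random walks and sums of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asselah, Okada, Schapira and Sousi proved that, in dimension $d\ge 5$, the infinite invariant branching random walk and the Minkowski sum of two random walk ranges hit a distant finite set with comparable probabilities. We give a short and self-contained proof, which works for every set and every starting point, and needs only a finite offspring variance. Both probabilities are compared with the equilibrium potential of the set. For the tree, one summation by parts replaces the multiscale analysis behind the original proof. We also recover the laws of large numbers for the associated {\it Wiener sausages}.
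\newline\newline
\emph{Keywords and phrases.} Branching random walk, Minkowski sum, equilibrium potential, branching capacity, hitting probability.
\newline
MSC 2020 \emph{subject classifications.} 60G50; 60J45; 60J80.
\end{abstract}

\section{Introduction}

This paper concerns two random subsets of $\Z^d$, $d\ge5$, whose Green's functions have the same order: the range of the infinite invariant branching random walk, and the sum of two independent random walk ranges. Asselah, Okada, Schapira and Sousi~\cite{AOSS25} showed that seen from far away they are {\it intersection-equivalent}, in the sense of~\cite{BPP95,P96}. We give a direct proof of this theorem. Its only inputs are the asymptotics of the simple random walk Green's function and the maximal inequalities of Doob.

\paragraph{The models.}
Fix an offspring law $\mu$ with mean one and variance $\sigma^2\in(0,\infty)$, and set $\beta=\sum_{k\ge2}\mu(k)>0$. Let $\cT_c$ be a Bienaym\'e-Galton-Watson tree with offspring law $\mu$. The invariant tree $\cT$ is built around a {\it spine} $v_0,v_1,\dots$ issued from the root $v_0$. Independently for $n\ge1$, the vertex $v_n$ has $k$ children with probability $k\mu(k)$, and $v_{n+1}$ is chosen uniformly among them. Besides $v_1$, the root has a $\mu$-distributed number of children, all placed on the right. The children of spine vertices which are not on the spine are called {\it normal}, and each of them starts an independent copy of $\cT_c$.

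The past $\cT_-$ consists of $v_1,v_2,\dots$ and of the vertices to the left of the spine. The future $\cT_+$ consists of the vertices to its right. These are labelled $1,2,\dots$ in depth-first order, and the root has label $0$. We place the root at $x\in\Z^d$, let each edge carry an independent simple random walk step, and write $\cT_c^x$, $\cT^x$ and $\cT_\pm^x$ for the sets of occupied sites.

For the second model, let $X^1,X^2,\dots$ be independent simple random walks started at $0$, and write $\cR^i_n=\{X^i_0,\dots,X^i_n\}$, with $n=\infty$ allowed. Sums of sets are Minkowski sums.

\paragraph{Hitting probabilities.}
Our main statement is Theorem~1.2 of~\cite{AOSS25}, with the restrictions on the set and on the starting point removed.

\begin{theorem}\label{thm.main}
Let $d\ge5$. There is a constant $C=C(d,\sigma^2,\beta)$ such that for all $A\subseteq\Z^d$ and all $x\in\Z^d$,
\[
\frac1C\,\bP(\cT_-^x\cap A\ne\emptyset)\le \bP\big((x+\cR^1_\infty+\cR^2_\infty)\cap A\neq\emptyset\big)\le C\,\bP(\cT_-^x\cap A\ne\emptyset).
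\]
\end{theorem}

We compare both sides with the same deterministic function. Let $g$ be the Green's function of simple random walk, $G_k$ its $k$-th convolution power, with $G_0=\1_{\{0\}}$, and $G=G_2$. Given $d>2N$ and a finite nonempty set $A$, fix a probability measure $\rho$ on $A$ which minimises the energy $\cE(\rho)=\sum_{a,b}G_N(a-b)\rho(a)\rho(b)$. The capacity, equilibrium measure and {\it equilibrium potential} of $A$ are
\begin{equation}\label{def.eq}
\Cp^{(N)}(A)=\frac1{\cE(\rho)},\qquad \nu=\frac{\rho}{\cE(\rho)},\qquad \phi^{(N)}_A=G_N*\nu .
\end{equation}
Thus $\Cp^{(1)}=\Cp$ is the usual capacity, and $\Cp^{(N)}$ is comparable to the capacity for the kernel $(1+\|x-y\|)^{2N-d}$.

\begin{theorem}\label{thm.sum}
Let $N\ge1$ and $d>2N$. Uniformly in finite nonempty $A\subset\Z^d$ and in $x\in\Z^d$,
\[
\bP\big((x+\cR^1_\infty+\dots+\cR^N_\infty)\cap A\ne\emptyset\big)\asymp\phi^{(N)}_A(x).
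\]
\end{theorem}

\begin{theorem}\label{thm.tree}
Let $d\ge5$. Uniformly in finite nonempty $A\subset\Z^d$ and in $x\in\Z^d$,
\[
\bP(\cT^x_-\cap A\neq\emptyset)\asymp\bP(\cT^x\cap A\neq\emptyset)\asymp\phi^{(2)}_A(x).
\]
\end{theorem}

These two results give Theorem~\ref{thm.main} for finite sets, and the general case follows by taking increasing unions. If $0\in A$ and $\|x\|\ge2\,\mathrm{diam}(A)$, then $\phi_A^{(N)}(x)\asymp\Cp^{(N)}(A)\,G_N(x)$, so Theorem~\ref{thm.sum} also contains~\cite[Theorem~1.6]{AOSS25}.

\paragraph{Wiener sausage.}
The discrete Kesten--Spitzer--Whitman theorem~\cite{Sp64,Sp73} says that $|\cR^1_n+A|/n\to\Cp(A)$ almost surely. For trees, the relevant quantity is the {\it branching capacity} of Zhu~\cite{Zhu16}, who showed for $d\ge5$ and finite $A$ that
\begin{equation}\label{zhu}
\BCap(A):=\lim_{\|x\|\to\infty}\frac{2\,\bP(\cT^x_-\cap A\ne\emptyset)}{\sigma^2\,G(x)}
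=\sum_{a\in A}\bP(\cT_-^a\cap A=\emptyset)=\sum_{a\in A}\bP(\cT_+^a\cap A=\emptyset).
\end{equation}
We do not use~\eqref{zhu} in the proofs of Theorems~\ref{thm.main}--\ref{thm.tree}. Together with the subadditive ergodic theorem, it allows us to recover the sausage theorem~\cite[Theorem~1.1]{AOSS25} as well. Write $\cT^0_n$ for the set of positions of the vertices with labels $0,\dots,n-1$.

\begin{theorem}\label{thm.saus}
Let $A\subset\Z^d$ be finite and nonempty. For $d>2N$, the following limit exists almost surely, is deterministic, and satisfies
\begin{equation}\label{saus.N}
V_N(A):=\lim_{n\to\infty}\frac{|\cR^1_n+\dots+\cR^N_n+A|}{n^N}\asymp\Cp^{(N)}(A).
\end{equation}
For $d\ge5$, almost surely,
\begin{equation}\label{saus.2}
\lim_{n\to\infty}\frac{|\cT^0_n+A|}{n}=\BCap(A)\asymp V_2(A)=\lim_{n\to\infty}\frac{\Cp(\cR^1_n+A)}{n}.
\end{equation}
\end{theorem}

The constants in~\eqref{saus.2} depend on $\mu$ through $\sigma^2$ and $\beta$. In~\cite{AOSS25} they are said to depend on the variance alone, but Remark~\ref{rem.const} shows that some further dependence is unavoidable.

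\paragraph{Earlier proofs.}
The argument of~\cite{AOSS25} has three ingredients. The first is a hitting estimate for sums of walks, adapted from Fitzsimmons and Salisbury~\cite{FS89} and Khoshnevisan and Shi~\cite{KS99}. It uses an induction on $N$ for the second moment of local times, and a hitting distribution defined through random times which are not stopping times. The second is Zhu's limit~\eqref{zhu}. The third, and hardest, is the comparison $\BCap\asymp\Cp^{(2)}$ of Asselah, Schapira and Sousi~\cite{ASS23}. It is proved by cutting the set into dyadic shells and decoupling past and future across scales. Here that comparison is a consequence of Theorem~\ref{thm.tree}.

Bai, Chen and Peres~\cite{BCP25} reproved the estimate for sums, from distant points, using fractal percolation. For trees, their method takes the hitting estimate as an input. Related comparisons were recently obtained by Schapira~\cite{S26} for high-dimensional percolation, and by Cai, Guo, Li and Zeng~\cite{CGLZ26} for the metric graph free field. The upper bound in~\cite{CGLZ26} combines an overlap estimate for two targets with an induction over dyadic cubes.

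\paragraph{The method.}
Both lower bounds are second moment computations. For the upper bound on sums we apply Cairoli's inequality~\cite{C70}, as in~\cite{KS99,AOSS25}, but directly to the equilibrium measure; see~\cite{HS95} for the continuous theory.

For the upper bound on trees, we note that the hitting probability $u$ of the critical tree satisfies $\Delta u\ge\beta u^2$ off $A$, and we test this inequality against $G(\cdot-x)(1-\phi_A^{(2)})_+^4$. Testing such an equation against a power of one minus a capacitary function is an idea of Baras and Pierre~\cite{BP84}. It underlies Dynkin's description of the polar sets of super-Brownian motion~\cite{D91} and the capacity estimates of Dhersin and Le Gall~\cite{DLG97}, which are the closest precedents of our argument. We carry it out on the lattice, with the weight $G(\cdot-x)$ producing exactly the sum along the spine that has to be bounded. A pointwise gradient bound, in the spirit of Hedberg~\cite{H72}, makes the computation elementary.

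\noindent\textbf{Notation.}
We write $h\lesssim h'$ if $h\le Ch'$, and $h\asymp h'$ if also $h'\lesssim h$. The constant $C$ may change from line to line. It depends only on $d$ and, when trees are involved, on $\sigma^2$ and $\beta$. We set $\langle x\rangle=1+\|x\|$ and $\N=\{0,1,\dots\}$. The average of $h$ over the neighbours of $y$ is $Ph(y)$, and $\Delta=P-I$, so that $\Delta G_k=-G_{k-1}$.

Section~\ref{sec.prelim} collects three properties of the equilibrium potential. Theorems~\ref{thm.sum} and~\ref{thm.tree} are proved in Sections~\ref{sec.sum} and~\ref{sec.tree}, which completes the proof of the main result. Section~\ref{sec.erg} treats the sausages, and Section~\ref{sec.open} lists two questions.

\section{Preliminaries on potentials}\label{sec.prelim}

For $d\ge3$ one has $g(x)=c_d\|x\|^{2-d}+\mathcal O(\|x\|^{-d})$, see~\cite[Theorem~4.3.1]{LL10}. Hence $g(y)\asymp\langle y\rangle^{2-d}$, and $|g(z)-g(y)|\lesssim\langle y\rangle^{1-d}$ for neighbours $y,z$. Recall the elementary estimate $\langle\cdot\rangle^{p-d}*\langle\cdot\rangle^{q-d}\asymp\langle\cdot\rangle^{p+q-d}$, for $p,q>0$ with $p+q<d$. It gives
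\begin{equation}\label{Gk}
G_k(y)\asymp\langle y\rangle^{2k-d}\qquad\text{for }1\le k<d/2,
\end{equation}
and, for $d\ge5$ and neighbours $y,z$,
\begin{equation}\label{gradG}
|G(z)-G(y)|\lesssim\langle y\rangle^{3-d}\asymp\sqrt{G(y)g(y)}.
\end{equation}

Fix $N$, $A$ and $\nu$ as in~\eqref{def.eq}. We write $f_k=G_k*\nu$ for $0\le k\le N$, and $\phi=f_N=\phi_A^{(N)}$. Parts (i) and (ii) of the next lemma are classical~\cite{La72}, and the argument for (iii) is familiar from the theory of quasi-metric kernels~\cite{KV99}.

\begin{lemma}\label{lem.pot}
\begin{itemize}
\item[(i)] One has $\phi\ge1$ on $A$, with equality on the support of $\nu$.
\item[(ii)] One has $\phi\lesssim1$ on $\Z^d$.
\item[(iii)] For $1\le k\le N$, one has $G_k*(f_kf_{N-k})\lesssim f_k$. Consequently, $G_N*(f_kf_{N-k})\lesssim\phi$ for $0\le k\le N$.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
(i) For $a\in A$, the derivative of $\cE((1-\varepsilon)\rho+\varepsilon\1_{\{a\}})$ at $\varepsilon=0$ equals $2\cE(\rho)(\phi(a)-1)$, and is nonnegative by minimality. Equality on the support follows since $\sum_a\rho(a)\phi(a)=1$.

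(ii) Let $b$ be a point of the support of $\nu$ closest to $x$. For all $a$ in the support, $\|b-a\|\le2\|x-a\|$. So~\eqref{Gk} gives $\phi(x)\lesssim\phi(b)=1$.

(iii) One of $\|x-y\|$ and $\|y-a\|$ is at least $\|x-a\|/2$. Therefore
\[
G_k(x-y)\,G_k(y-a)\lesssim G_k(x-a)\big(G_k(x-y)+G_k(y-a)\big).
\]
Multiply by $\nu(a)f_{N-k}(y)$ and sum over $a$ and $y$. Since $G_k*f_{N-k}=\phi$, part (ii) yields
\[
G_k*(f_kf_{N-k})(x)\lesssim\sum_a\nu(a)\,G_k(x-a)\big(\phi(x)+\phi(a)\big)\lesssim f_k(x).
\]
For the last assertion convolve with $G_{N-k}$, and note that the case $k=0$ is the same as $k=N$.
\end{proof}

\section{Hitting probabilities for sums of walks}\label{sec.sum}

In this section we prove Theorem~\ref{thm.sum}. For $t\in\N^N$, let $S_t=X^1_{t_1}+\dots+X^N_{t_N}$, and let $\cF_t$ be generated by the variables $X^i_j$ with $j\le t_i$ and $i\le N$. Set
\[
Q_n=\{t\in\N^N:\max\nolimits_i t_i\le n\},\qquad Z_n^x=\sum_{t\in Q_n}\nu(x+S_t),\qquad Z=Z^x_\infty .
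\]
Finite values of $n$ will only be needed in Section~\ref{sec.erg}.

Given $s,t\in Q_n$, let $r$ be their coordinatewise minimum and $I=\{i:s_i>t_i\}$. Then $S_s-S_r$ involves only the walks with index in $I$, and $S_t-S_r$ only the others. These two increments are independent of each other and of $S_r$. Summing over $s-r\in\N^I$ and $t-r\in\N^{I^c}$, and then over $r$ and $I$, we get
\begin{equation}\label{pairs}
\bE\big[(Z_n^x)^2\big]\le\sum_{k=0}^N\binom Nk\sum_{r\in Q_n}\bE\big[(f_kf_{N-k})(x+S_r)\big].
\end{equation}
For $n=\infty$ the inner sum is $G_N*(f_kf_{N-k})(x)$. Thus by Lemma~\ref{lem.pot}(iii),
\[
\bE[Z]=\phi(x)\qquad\text{and}\qquad\bE[Z^2]\lesssim\phi(x).
\]

\paragraph{Lower Bound.}
If $Z>0$ then $A$ is hit, and $\bP(Z>0)\ge\bE[Z]^2/\bE[Z^2]\gtrsim\phi(x)$.

\paragraph{Upper Bound.}
Cairoli's inequality states that for any square integrable function $Y\ge0$ of the walks,
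\begin{equation}\label{cairoli}
\bE\Big[\sup_t\bE[Y\mid\cF_t]^2\Big]\le4^N\,\bE[Y^2].
\end{equation}
To see this, let $E^i_j$ integrate out the steps of $X^i$ after time $j$, and put $D^iY=\sup_jE^i_jY$. Then $\bE[Y\mid\cF_t]=E^1_{t_1}\cdots E^N_{t_N}Y\le D^1\cdots D^NY$, and each $D^i$ at most doubles the $L^2$ norm, by Doob's inequality.

Now on the event $\{x+S_t\in A\}$, Lemma~\ref{lem.pot}(i) gives
\[
\bE[Z\mid\cF_t]\ge\sum_{s\in\N^N}\bE[\nu(x+S_{t+s})\mid\cF_t]=\phi(x+S_t)\ge1 .
\]
By~\eqref{cairoli}, the probability that this happens for some $t$ is at most $4^N\bE[Z^2]\lesssim\phi(x)$. \hfill$\square$

\section{Hitting probabilities for the invariant tree}\label{sec.tree}

In this section we prove Theorem~\ref{thm.tree}. We take $N=2$ and write $f=g*\nu$, so that $\phi=g*f$. Then $f=\nu+Pf$ and $\Delta\phi=-f$, and Lemma~\ref{lem.pot} gives
\begin{equation}\label{quad}
\phi\lesssim1,\qquad g*f^2\lesssim f,\qquad G*f^2\lesssim\phi .
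\end{equation}
Let $X_n$ be the position of $v_n$, so that $X$ is a simple random walk started at $x$. The lower bound will use only subtrees on the left of the spine, and the upper bound will be proved for the whole tree. In particular it does not matter whether the spine is counted in the past.

\subsection{Lower bound}

Let $Y$ be the sum of $\nu$ over the positions of all vertices of $\cT_c$, when the root is at $y$. By criticality, $\bE[Y]=f(y)$. Sorting pairs of vertices according to the position $z$ of their most recent common ancestor gives
\begin{equation}\label{crit}
\bE[Y^2]=\sum_zg(y-z)\big(\nu^2+2\nu\,Pf+\sigma^2(Pf)^2\big)(z)\le(1+\sigma^2)\,g*f^2(y)\lesssim f(y).
\end{equation}
For $n\ge1$, the vertex $v_n$ has a child on the left of the spine with probability $p=\sum_{k\ge2}(k-1)\mu(k)\ge\beta$. In that case let $Y_n$ be the sum of $\nu$ over the positions in the subtree of its leftmost child, and otherwise let $Y_n=0$. Given $X$, these variables are independent, and by~\eqref{crit},
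\[
\bE[Y_n\mid X]=p\,Pf(X_n)\le f(X_n),\qquad\bE[Y_n^2\mid X]\lesssim Pf(X_n)\le f(X_n).
\]
Set $Z=\sum_{n\ge1}Y_n$ and $W=\sum_{n\ge0}f(X_n)$. Using the Markov property of $X$ and~\eqref{quad}, we find
\[
\bE[Z]=p\,P^2\phi(x)\ge\frac{\beta}{2d}\,\phi(x),\qquad
\bE[Z^2]\lesssim\bE[W+W^2]\le\phi(x)+2\,g*(f\phi)(x)\lesssim\phi(x).
\]
Hence $\bP(\cT^x_-\cap A\ne\emptyset)\ge\bP(Z>0)\ge\bE[Z]^2/\bE[Z^2]\gtrsim\phi(x)$.

\subsection{Upper bound}

Let $\zeta=(1-\phi)_+$. This function takes values in $[0,1]$ and vanishes on $A$. The main step is the following deterministic estimate.

\begin{lemma}\label{lem.test}
Let $w:\Z^d\to[0,1]$ be finitely supported, with $\Delta w\ge\beta w^2$ outside $A$. Then $g*(w\zeta^4)\lesssim\phi$.
\end{lemma}

\begin{proof}[\bf Proof]
By translation it suffices to prove the bound at the origin. We first show that
\begin{equation}\label{test}
\Delta(G\zeta^4)\le-\tfrac12\,g\zeta^4+C\,G\,(\zeta^2f+f^2).
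\end{equation}
Fix $y$ and a neighbour $z$, and put $\delta=\phi(z)-\phi(y)$. Functions written without an argument are evaluated at $y$. By~\eqref{gradG} and the Cauchy-Schwarz inequality,
\[
|\delta|\lesssim\sum_a\nu(a)\sqrt{G(y-a)g(y-a)}\le\sqrt{\phi f}\lesssim\sqrt f .
\]
Since $\zeta(z)\le(\zeta-\delta)_+$, we have
\[
\zeta(z)^4\le(\zeta-\delta)^4\le\zeta^4-4\zeta^3\delta+8\zeta^2\delta^2+3\delta^4\le\zeta^4-4\zeta^3\delta+C(\zeta^2f+f^2).
\]
Multiply by $G(z)$, and use $G(z)\lesssim G$ together with $|G(z)-G|\,|\delta|\lesssim\sqrt{Ggf}$. This gives
\[
G(z)\zeta(z)^4\le G(z)\zeta^4-4G\zeta^3\delta+C\zeta^3\sqrt{Ggf}+CG(\zeta^2f+f^2).
\]
Now average over $z$. The average of $G(z)$ is $G-g$, and that of $\delta$ is $-f$. So
\[
\Delta(G\zeta^4)\le-g\zeta^4+4G\zeta^3f+C\zeta^3\sqrt{Ggf}+CG(\zeta^2f+f^2).
\]
Since $\zeta\le1$ and $C\zeta^3\sqrt{Ggf}\le\frac12g\zeta^4+\frac12C^2G\zeta^2f$, we obtain~\eqref{test}.

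As $\zeta$ vanishes on $A$ and $w$ has finite support, summation by parts gives
\[
\beta\sum G\zeta^4w^2\le\sum G\zeta^4\,\Delta w=\sum w\,\Delta(G\zeta^4),
\]
all sums being over $\Z^d$. Inserting~\eqref{test} and using $w\le1$, we get
\[
\frac12\sum g\,w\zeta^4\le\sum G\Big(Cf\cdot w\zeta^2-\beta(w\zeta^2)^2+Cf^2\Big)\le\Big(\frac{C^2}{4\beta}+C\Big)\sum Gf^2 .
\]
The last sum is $G*f^2(0)$, which is $\lesssim\phi(0)$ by~\eqref{quad}.
\end{proof}

Let $u(y)=\bP(\cT^y_c\cap A\ne\emptyset)$, and let $u_n(y)$ be the probability that $A$ is hit by a vertex of generation at most $n$. The functions $u_n$ are finitely supported and increase to $u$. Take $y\notin A$ and put $s=Pu_n(y)$. Since $1-(1-s)^k\le ks-s^2$ for $k\ge2$, conditioning on the first generation gives
\[
u_n(y)\le u_{n+1}(y)=\sum_k\mu(k)\big(1-(1-s)^k\big)\le s-\beta s^2 .
\]
Thus $\Delta u_n(y)\ge\beta s^2\ge\beta u_n(y)^2$. Lemma~\ref{lem.test} and monotone convergence now yield
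\begin{equation}\label{key}
g*(u\zeta^4)\lesssim\phi .
\end{equation}

If $\cT^x$ hits $A$, then either the spine visits $\{\phi\ge1/2\}$, which contains $A$, or $A$ is hit by the subtree of a normal child of some $v_n$ with $\phi(X_n)<1/2$. The first event has probability at most $2\phi(x)$, because $\phi(X_n)$ is a nonnegative supermartingale. The mean number of normal children is $1$ for the root and $\sigma^2$ for the other spine vertices. A union bound therefore gives
\[
\bP(\cT^x\cap A\ne\emptyset)\le2\phi(x)+(1+\sigma^2)\sum_{y:\,\phi(y)<1/2}g(x-y)\,Pu(y).
\]
One has $u\ge\beta\,Pu$, since the root of $\cT_c$ has a child with probability at least $\beta$. Also $\zeta^4\ge1/16$ on $\{\phi<1/2\}$. So the last sum is $\lesssim g*(u\zeta^4)(x)$, and~\eqref{key} concludes the proof of Theorem~\ref{thm.tree}, and with it that of Theorem~\ref{thm.main}. \hfill$\square$

\section{Ergodic limits}\label{sec.erg}

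In this section we prove Theorem~\ref{thm.saus}. We use the subadditive ergodic theorem~\cite{K73,AK81} in the following form. Let $L(U)$ be random variables indexed by the finite rectangles $U\subset\N^N$. Suppose that their joint law is translation invariant, that $L$ is subadditive for partitions of a rectangle into rectangles, and that $0\le L(U)\le K|U|$ for a constant $K$. Then $L(Q_n)/n^N$ converges almost surely and in $L^1$, and the limit has mean $\inf_U\bE[L(U)]/|U|$.

The limits in Theorem~\ref{thm.saus} are unchanged if we delete finitely many initial steps of the walks, or finitely many spine vertices with their normal subtrees, and translate what remains. By Kolmogorov's zero-one law they are therefore constant.

\subsection{Sums of walks}

Taking $L(U)=|\{S_t:t\in U\}+A|$ shows that $V_N(A)$ exists. By symmetry of the walks,
\[
\bE[L(Q_n)]=\sum_x\bP\big(x+S_t\in A\text{ for some }t\in Q_n\big),
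\]
so we only have to sum the argument of Section~\ref{sec.sum} over $x$. Note that $\sum f_kf_{N-k}=\sum\nu\phi=\nu(A)=\Cp^{(N)}(A)$. Hence, by~\eqref{pairs},
\[
\sum_x\bE[Z^x_n]=|Q_n|\,\nu(A),\qquad\sum_x\bE\big[(Z^x_n)^2\big]\le2^N|Q_n|\,\nu(A).
\]
The Cauchy-Schwarz inequality gives $\bE[L(Q_n)]\ge2^{-N}|Q_n|\,\nu(A)$. For the converse, choose $m$ such that $\bE[Z^a_m]\ge1/2$ for all $a\in A$, which is possible by Lemma~\ref{lem.pot}(i). If $t\in Q_n$ and $x+S_t\in A$, then $\bE[Z^x_{n+m}\mid\cF_t]\ge1/2$. So~\eqref{cairoli} gives $\bE[L(Q_n)]\le4\cdot8^N|Q_{n+m}|\,\nu(A)$. Letting $n\to\infty$ proves~\eqref{saus.N}.

Now let $N=2$. For fixed $n$, apply the ergodic theorem in the second coordinate only. By the Kesten--Spitzer--Whitman theorem for the set $\cR^1_n+A$,
\[
\inf_m\frac{\bE|\cR^1_n+\cR^2_m+A|}{m+1}=\bE[\Cp(\cR^1_n+A)].
\]
Thus $V_2(A)=\inf_n\bE[\Cp(\cR^1_n+A)]/(n+1)$. Since $\Cp$ is subadditive and translation invariant, this infimum is the almost sure limit of $\Cp(\cR^1_n+A)/n$.

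\subsection{Trees}

Let $\xi_j$ be the position of the vertex with label $j$, when the root is at $0$. Le Gall and Lin~\cite{LGL16} showed that $(\xi_j)_{j\ge0}$ has stationary increments. Hence $|\cT^0_n+A|/n$ converges almost surely. Counting each site at the last time it is covered gives
\[
\bE|\cT^0_n+A|=\sum_{m=0}^{n-1}\sum_{a\in A}\bP(a-\xi_j\notin A\text{ for }1\le j\le m).
\]
By symmetry of the steps, the limit is $\sum_{a\in A}\bP(\cT^a_+\cap A=\emptyset)$, which is $\BCap(A)$ by~\eqref{zhu}. Finally, dividing the estimate of Theorem~\ref{thm.tree} by $G(x)$ and letting $\|x\|\to\infty$ gives $\BCap(A)\asymp\Cp^{(2)}(A)$. Together with~\eqref{saus.N}, this proves~\eqref{saus.2}. \hfill$\square$

\begin{remark}\label{rem.const}
The constants in~\eqref{saus.2} cannot depend on $d$ and $\sigma^2$ only. For $k\ge3$, take $\mu(0)=\frac1k$, $\mu(1)=1-\frac1{k-1}$ and $\mu(k)=\frac1{k(k-1)}$, so that $\sigma^2=1$. For $n\ge1$, the vertex $v_n$ has normal children with probability $\frac1{k-1}$, and their mean number is one. Also $Pu\le g*\1_A$. So with the root at $a$, the probability that a normal subtree of one of these vertices hits $A$ is at most
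\[
\sum_yg(y-a)\min\Big(\frac1{k-1},\,g*\1_A(y)\Big).
\]
This tends to $0$ as $k\to\infty$, by dominated convergence, since $\sum g^2<\infty$. In the limit only the spine can return to $A$, and~\eqref{zhu} gives $\liminf_{k}\BCap(A)\ge\Cp(A)$. For a ball of radius $r$, however, $\Cp(A)\asymp r^{d-2}$, while $V_2(A)\asymp\Cp^{(2)}(A)\lesssim r^{d-4}$.
\end{remark}

\section{Open problems}\label{sec.open}

We end with two questions that our method does not answer.

\paragraph{The offspring law.}
Remark~\ref{rem.const} exhibits a crossover between $\Cp$ and $\Cp^{(2)}$. Is there a variational quantity, depending explicitly on $\mu$, which is comparable to $\BCap$ uniformly over all offspring laws?

\paragraph{Exact asymptotics.}
Our bounds lose constant factors. They do not decide whether the probability in Theorem~\ref{thm.sum}, divided by $G_N(x)$, converges as $\|x\|\to\infty$, a question raised in~\cite{AOSS25}.

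\end{document}
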